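# Spurious poles and the Baker–Gammel–Wills problem for best rational approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Best polynomial approximants to an analytic function on a disc or an interval converge well beyond that set. We ask whether a subsequence of the best rational approximants must do the same. We show that it must for every meromorphic function of finite order in the plane. For functions analytic only in a larger disc or ellipse, we show that it need not: there is such a function whose best approximants of every degree $n\ge2$ have a pole in one fixed compact subset of that region.

## 1. Introduction

Let $K$ be a closed disc or a segment, and let $f$ be analytic on $K$. Write $\mathcal R_n$ for the rational functions with numerator and denominator of degree at most $n$, and put
$$e_n=\min_{\rho\in\mathcal R_n}\|f-\rho\|_K ,$$
where the norm is the uniform norm. A function $\rho_n$ attaining the minimum is a *best approximant*. It need not be unique. If $K=[-1,1]$ and $f$ is real, one may instead restrict $\mathcal R_n$ to real coefficients. All our results hold with either convention.

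For polynomials, the Bernstein–Walsh theory [17] shows that best approximants converge in the largest concentric disc, or confocal ellipse, in which $f$ is analytic. For rational functions the obstacle is *spurious poles*, that is, poles of $\rho_n$ where $f$ has no singularity. Lubinsky [9] showed that the best real approximants of an entire function can diverge on a prescribed set of capacity zero off the interval. So one can only hope for a convergent subsequence.

For Padé approximants, the existence of such a subsequence was conjectured by Baker, Gammel and Wills [2]. It was disproved for functions meromorphic in a disc by Lubinsky [11], and for analytic ones by Buslaev [4]. We study the corresponding question for best approximation.

**Problem.** *Must some subsequence of $\{\rho_n\}$ converge to $f$, uniformly on compact sets free of poles of $f$,*

*(a) in the plane, if $f$ is meromorphic in the plane?*

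*(b) in a disc concentric with $K$, or an ellipse confocal with $K$, if $f$ is meromorphic there?*

Levin and Lubinsky [8] obtained convergence for entire functions whose Maclaurin coefficients decrease rapidly and smoothly. Lubinsky [12] found a convergent subsequence of rational interpolants for a residual set of entire functions. For general functions that admit fast approximation, he estimated the number of spurious poles [10]. Baratchart, Stahl and Yattselev [3] proved convergence in capacity for functions with a polar singular set. The last two results do not exclude spurious poles. As far as we know, (b) has been open, and so has (a), even for entire functions of exponential type.

**Theorem 1.1.** *Let $f$ be meromorphic in $\mathbb C$, with no poles on $K$. Suppose that $f$ has finite order or, more generally, that its Nevanlinna characteristic satisfies*
$$\liminf_{r\to\infty}\frac{\log^+\log^+ T(r,f)}{\log r}<\frac15 .$$
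*Then there is an infinite set $\mathcal S$ of integers such that, for any choice of best approximants, $\{\rho_n\}_{n\in\mathcal S}$ converges to $f$ uniformly on compact subsets of $\mathbb C$ containing no pole of $f$.*

**Theorem 1.2.** *The answer to (b) is negative for every such disc or ellipse larger than $K$, even for functions analytic in it.*

Theorem 1.1 rests on cross ratios. Best approximants satisfy no recurrence relation, but winding numbers show that cross ratios of approximants of nearby degrees have few poles, however large the degrees are. Theorem 1.2 comes from a continued fraction in which the newest poles of each convergent lie inside the region of analyticity, and are pushed out of it only at the next step.

We do not settle (a) for functions of unrestricted growth.

Section 2 states the results in full. Section 3 contains lemmas on meromorphic approximation. Section 4 proves the convergence results, and Section 5 constructs the counterexample. Section 6 lists what remains open.

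## 2. Best approximation on Faber sets

Let $\mathbb D$ be the open unit disc and $\mathbb T$ its boundary. Let $K\subset\mathbb C$ be a nondegenerate continuum with connected complement. Let $\psi$ map $\mathbb D$ conformally onto $\widehat{\mathbb C}\setminus K$, with $\psi(0)=\infty$. For $R>1$, put
$$D_R=K\cup\psi(\{1/R<|z|<1\}).$$
If $F$ is analytic in an annulus $r<|z|<1$, let $P_-F$ be the sum of the negative powers in its Laurent series.

Let $u$ be analytic on $|z|\ge1$, with $u(\infty)=0$. Its Faber transform is
$$\mathcal Fu(x)=\frac1{2\pi i}\int_{\partial D_R}\frac{u(\psi^{-1}(t))}{t-x}\,dt ,$$
where $R$ is close to $1$. By Cauchy's formula, $P_-((\mathcal Fu)\circ\psi)=u$. We use the following standard properties.

- If $g$ is analytic on $K$, then $g-\mathcal F P_-(g\circ\psi)$ is constant.
- If $u$ is rational with at most $n$ poles, then $\mathcal Fu\in\mathcal R_n$.
- If $u$ is analytic in $|z|>1/R$, then $\mathcal Fu$ is analytic in $D_R$.

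We call $K$ a *Faber set* if there is $L\ge1$ with $\|\mathcal Fu\|_K\le L\|u\|_{\mathbb T}$ for all $u$. For the unit disc, $\psi(z)=1/z$ and $L=1$. For $[-1,1]$, we have $\psi(z)=(z+1/z)/2$ and $\mathcal Fu(\psi(z))=u(z)+u(1/z)$, so $L=2$. Convex sets and polygons are also Faber sets [5].

From now on, $K$ is a Faber set and $f$ is analytic on $K$. Given $A\ge1$, we call $\rho\in\mathcal R_n$ an *$A$-best approximant of order $n$* if $\|f-\rho\|_K\le Ae_n$.

**Theorem 2.1.** *Let $E\subset\widehat{\mathbb C}\setminus K$ be a compact polar set. Let $f$ be analytic and single-valued in $\widehat{\mathbb C}\setminus E$, and not rational. Assume that*
$$\liminf_{n\to\infty}\,(\log n)^5e_n^{1/n}=0. \tag{2.1}$$
*Then there is an infinite set $\mathcal S$, depending only on $f$ and $K$, with the following property. For every $A\ge1$, every sequence of $A$-best approximants $\rho_n$, and every compact $Z\subset\widehat{\mathbb C}\setminus E$,*
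$$\lim_{n\to\infty,\ n\in\mathcal S}\|f-\rho_n\|_Z^{1/n}=0 .$$

For functions with a polar singular set of this kind, $e_n^{1/n}\to0$ always holds (see [3]). Thus (2.1) asks only for a logarithmic rate along a subsequence.

Let $s_0\ge s_1\ge\cdots$ be the singular numbers of the Hankel matrix $(c_{-i-j-1})_{i,j\ge0}$, where $f\circ\psi=\sum c_jz^j$. The Carathéodory–Fejér method uses them to estimate $e_n$. It is known to be very accurate as the disc or interval shrinks to a point [15], [16]. Our proof gives such a result for fixed $K$.

**Corollary 2.2.** *Under the hypotheses of Theorem 2.1, there is $\varkappa<1$ such that, for $n\in\mathcal S$,*

*(a) $e_{n-1}=s_{n-1}(1+O(\varkappa^n))$ if $K$ is the unit disc;*

*(b) $e_{n-1}=2s_{n-1}(1+O(\varkappa^n))$ for real approximation on $[-1,1]$.*

Theorem 1.2 is contained in the next result. It shows that giving up a fixed factor in the error does not remove the spurious poles.

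**Theorem 2.3.** *Let $R>1$ and $A\ge1$. There are a function $f$ analytic in $D_R$ and a compact set $Z\subset D_R$ such that, for every $n\ge2$, every $A$-best approximant of order $n$ has a pole in $Z$. If $K=[-1,1]$, then $f$ can be taken real.*

## 3. Preliminaries

For a function $g$ defined in $\mathbb D$ near $\mathbb T$, write $\|g\|=\limsup_{|z|\to1}|g(z)|$. Let $\mathcal M_n$ be the set of functions meromorphic in $\mathbb D$, with at most $n$ poles, and with $\|g\|<\infty$. Zeros and poles are counted with multiplicity.

The *denominator* of $g\in\mathcal M_n$ is the finite Blaschke product $B$ whose zeros are the poles of $g$. By the maximum principle,
$$|Bg|\le\|g\|\quad\text{in }\mathbb D. \tag{3.1}$$

Let $F$ be bounded and analytic in an annulus $r<|z|<1$. Define $s_n=s_n(F)$ from its Laurent coefficients as in Section 2. We use the theorem of Adamyan, Arov and Krein in the following form; see [1] and [14, §4.1]. Its use for estimating rational approximation of analytic functions is due to Parfenov [13].

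**Lemma 3.1.** *We have $s_n=\min_{\varphi\in\mathcal M_n}\|F-\varphi\|$, and the minimizer $\varphi_n$ is unique. Suppose that $s_n>0$, and let $l,\dots,l+\mu-1$ be all the indices $j$ with $s_j=s_n$. Then $\varphi_n$ has exactly $l$ poles. Moreover, $F-\varphi_n$ continues analytically across $\mathbb T$, where it has constant modulus $s_n$ and winding number $-(2l+\mu)$.*

The continuation across $\mathbb T$ holds because the error is $s_n$ times the quotient of a Schmidt pair, and the coefficients of that pair decay geometrically. Truncating the Laurent series shows that $s_n$ decays at least geometrically. We write $B_n$ for the denominator of $\varphi_n$.

**Lemma 3.2.** *Let $g\in\mathcal M_m$ have denominator $B$, and let $\|F-g\|<s_k$. Then the bounded analytic function $BB_k(g-\varphi_k)$ has at most $m-k-1$ zeros in $\mathbb D$, and is bounded away from $0$ near $\mathbb T$.*

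*Proof.* Let $l,\mu$ be as in Lemma 3.1 for the index $k$. On circles close to $\mathbb T$, the function $g-\varphi_k=(F-\varphi_k)-(F-g)$ is bounded away from $0$ and has winding number $-(2l+\mu)$. The number of zeros is therefore
$$\deg B+l-(2l+\mu)\le m-k-1.\qquad\square$$

The next lemma is a version of Glover's error bound [6]. We include a proof.

**Lemma 3.3.** *If $F=f\circ\psi$, then*
$$s_n\le e_n\le4L\sum_{m\ge n}s_m .$$

*Proof.* If $\rho\in\mathcal R_n$ has no poles on $K$, then $\rho\circ\psi\in\mathcal M_n$. This gives the first inequality.

Put $G=F-\varphi_n$. Since $\mathcal FP_-\varphi_n\in\mathcal R_n$, and $f-\mathcal FP_-F$ is constant,
$$e_n\le L\|P_-G\|. \tag{3.2}$$
In the real case, $\varphi_n$ is real by uniqueness, so (3.2) holds there too.

We may assume $s_n>0$. Then $s_n^2/G$ is analytic near $\mathbb T$ and equals $\overline G$ on $\mathbb T$. We claim that
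$$s_j(s_n^2/G)\le2s_m,\qquad m=n+1+j .$$
This is clear if $s_m\ge s_n/2$. Otherwise Lemma 3.2 gives $1/(\varphi_m-\varphi_n)\in\mathcal M_j$, and
$$\Big\|\frac{s_n^2}{G}-\frac{s_n^2}{\varphi_m-\varphi_n}\Big\|\le\frac{s_ns_m}{s_n-s_m}\le2s_m .$$

The sum of the moduli along any one diagonal of a matrix is at most its trace norm. Apply this to the main diagonal and the adjacent one in the Hankel matrix of $\overline G$. We obtain
$$\sum_{j\ge1}|\widehat G(j)|\le4\sum_{m>n}s_m .$$
Since $|\widehat G(0)|\le\|G\|=s_n$, the result follows from (3.2). $\square$

Cartan's lemma has the following consequence. If $B$ is a Blaschke product of degree at most $d$, and $0<\tau<1$, then
$$|B|\ge\tau^d\ \text{ in }\mathbb D,\ \text{ outside discs whose radii sum to at most }4e\tau. \tag{3.3}$$
We combine this with a telescoping sum, in the manner of Gonchar [7].

**Lemma 3.4.** *Let $0<\tau\le2^{-8}$ and $\lambda=\tau^{9/4}$. Suppose that $\|u\|\le a$, and that $u_j\in\mathcal M_j$ satisfy $\|u_j-u\|\le a\lambda^j$ for $0\le j\le J$. Then $|u_J|\le6a/\tau$ in $\mathbb D$, outside discs whose radii sum to at most $C\tau\log(J+2)$. Here $C$ is an absolute constant.*

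*Proof.* Put $j_0=0$ and $j_{i+1}=\min\{\lfloor9j_i/8\rfloor+1,J\}$. This sequence reaches $J$ in $O(\log(J+2))$ steps.

The difference $u_{j_{i+1}}-u_{j_i}$ has at most $17j_i/8+1$ poles and norm at most $2a\lambda^{j_i}$. By (3.1) and (3.3), its modulus is at most
$$2a\tau^{j_i/8-1}\le 2a\,2^{-j_i}/\tau$$
outside discs of total radius $4e\tau$. Sum over $i$, and use $|u_0|\le2a$. $\square$

## 4. Proof of Theorems 2.1, 1.1 and Corollary 2.2

Let $f$ be as in Theorem 2.1, and put $F=f\circ\psi$. Since $f$ is not rational, every $s_j$ is positive. Let $N$ run through a sequence along which the expression in (2.1) tends to $0$. Set
$$\eta=e_N^{1/N},\qquad\tau=\eta^{1/5},\qquad\lambda=\tau^{9/4}=\eta^{0.45}.$$
Then
$$s_N\le\eta^N,\qquad\tau\log N\to0. \tag{4.1}$$
We first select the degrees.

**Lemma 4.1.** *For each large $N$ in this sequence, there are $n\in[1,N]$ and $Y\in[\eta^{0.95N},\eta^{0.02N}]$ such that*
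$$s_k\ge Y\lambda^{k-n}\quad(0\le k<n),\qquad s_m\le Y\lambda^{m-n}\quad(n\le m\le N). \tag{4.2}$$
*Moreover $e_n\le12LY$, and $n\to\infty$ with $N$.*

*Proof.* Put $\Lambda=\log(1/\eta)$ and $v_j=\log(s_j/\lambda^j)$. Then $v_{j+1}-v_j\le0.45\Lambda$. Hence the intervals $[v_j,v_{j+1}]$ with $j<N$ and $v_j\le v_{j+1}$ have total length at most $0.45\Lambda N$.

Choose $y\in(-0.5\Lambda N,-0.02\Lambda N)$ outside these intervals and different from every $v_j$. For large $N$,
$$v_0>y>-0.55\Lambda N\ge v_N .$$
The sequence $v_0,\dots,v_N$ never crosses $y$ upwards. So there is $n$ with $v_k>y$ for $k<n$, and $v_m<y$ for $n\le m\le N$. The number $Y=e^y\lambda^n$ lies in the stated range and satisfies (4.2).

Next,
$$\sum_{m>N}s_m\le s_N^{0.99}\sum_{m\ge0} s_m^{0.01}=O(\eta^{0.99N})=o(Y).$$
Thus $\sum_{m\ge n}s_m\le3Y$ for large $N$, and Lemma 3.3 gives $e_n\le12LY$. Finally, $s_n\le Y\to0$ forces $n\to\infty$. $\square$

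Let $\mathcal S$ be the set of these integers $n$.

*Proof of Theorem 2.1.* Put $E'=\psi^{-1}(E)$, a nonempty compact polar subset of $\mathbb D$. Define
$$W_t=\{z\in\mathbb D:\operatorname{dist}(z,E')>t\},\qquad\gamma_t=\{z:\operatorname{dist}(z,E')=t\}.$$
Fix $t_0>0$ so small that $3t_0<\operatorname{dist}(E',\mathbb T)$ and $\psi^{-1}(Z\setminus K)\subset W_{3t_0}$.

Since $E'$ is polar, we can enclose it in finitely many Jordan curves so that, in the remaining part $W$ of $\mathbb D$, the harmonic measure of $\mathbb T$ is at least $0.99$ throughout $W_{t_0}\subset W$. Let $M=1+2\sup_W|F|$. By (3.1) and the two-constants theorem,
$$|B_g(F-g)|\le M\|F-g\|^{0.99}\quad\text{in }W_{t_0}, \tag{4.3}$$
for every $g\in\bigcup_m\mathcal M_m$ with denominator $B_g$ and $\|F-g\|\le1$.

Let $N$ be large, and let $n,Y$ be as in Lemma 4.1. Let $\varphi=\rho_n\circ\psi$ have denominator $B$. Abbreviate
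$$\varphi_*=\varphi_{n-1},\quad B_*=B_{n-1},\quad s=s_{n-1},\quad\Theta=s/Y,\quad C_1=12LA .$$
Then $\Theta\ge1/\lambda$, and
$$\|F-\varphi\|\le C_1Y=C_1s/\Theta\le s/2. \tag{4.4}$$

By Lemma 3.2, $\Delta=BB_*(\varphi-\varphi_*)$ has no zeros. The minimum principle then gives $|\Delta|\ge s/2$ in $\mathbb D$. It follows that
$$X=\frac{F-\varphi_*}{\varphi-\varphi_*}=\frac{B\cdot B_*(F-\varphi_*)}{\Delta} \tag{4.5}$$
is analytic in $\mathbb D\setminus E'$, and vanishes at every pole of $\varphi$ there. We shall prove that
$$X\to1\quad\text{uniformly in }W_{2t_0}. \tag{4.6}$$
To do so, we estimate one factor of a cross ratio using the degrees below $n$, and the other using the degrees from $n$ to $N$.

*Lower degrees.* Put $g=B_*/B$. For $0\le j<n$ and $k=n-1-j$, put
$$g_j=\frac{B_kB_*(\varphi_k-\varphi_*)}{B_kB(\varphi_k-\varphi)} ,$$
and let $g_n=g$. By Lemma 3.2, $g_j\in\mathcal M_j$. By (4.2) and (4.4), for $j<n$,
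$$\|g_j-g\|=\Big\|\frac{\varphi-\varphi_*}{\varphi_k-\varphi}\Big\|\le\frac{3s}{s_k}\le3\Theta\lambda\cdot\lambda^j .$$
Also $\|g\|=1\le3\Theta\lambda$. Lemma 3.4 gives
$$|g|\le18\,\Theta\lambda/\tau \tag{4.7}$$
outside discs of total radius $O(\tau\log N)$.

*Higher degrees.* For $0\le j\le N-n$ and $m=n+j$, put
$$h=\frac{B(F-\varphi)}{B_*(F-\varphi_*)},\qquad h_j=\frac{B_mB(\varphi_m-\varphi)}{B_mB_*(\varphi_m-\varphi_*)} .$$
Again $h_j\in\mathcal M_j$ by Lemma 3.2. We have $\|h\|\le C_1/\Theta$ and
$$\|h_j-h\|=\Big\|\frac{(\varphi-\varphi_*)(\varphi_m-F)}{(\varphi_m-\varphi_*)(F-\varphi_*)}\Big\|\le\frac{3s_m}s\le\frac{C_1}\Theta\lambda^j .$$
Lemma 3.4 gives
$$|h_{N-n}|\le6C_1/(\Theta\tau) \tag{4.8}$$
outside discs of total radius $O(\tau\log N)$.

*A good contour.* By (3.3), we also have $|B_N|\ge\eta^{0.01N}$ outside discs of total radius $4e\eta^{0.01}$. By (4.1), the radii of all three families of discs have sum tending to $0$. A disc of radius $r$ meets $\gamma_t$ only for $t$ in an interval of length $2r$. So for large $N$, some $\gamma_t$ with $t_0<t<2t_0$ avoids all the discs.

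On this $\gamma_t$, multiplying (4.7) and (4.8) shows that
$$w:=\frac{\varphi_N-\varphi}{\varphi_N-\varphi_*}=g\,h_{N-n}=O(\lambda/\tau^2)=O(\tau^{1/4}).$$
Now
$$X=\frac1{1-w}+\frac{BB_*(F-\varphi_N)}{\Delta}.$$
By (4.1), (4.3) and $s\ge Y\ge\eta^{0.95N}$, the last term has modulus at most $2M\eta^{0.03N}$ on $\gamma_t$. Thus $X\to1$ uniformly on $\gamma_t$.

At the unit circle, (4.4) gives
$$\|X-1\|=\Big\|\frac{F-\varphi}{\varphi-\varphi_*}\Big\|\le2C_1\lambda\to0 .$$
The maximum principle in $W_t$ proves (4.6).

It follows that $B$ has no zeros in $W_{2t_0}$ for large $N$. Hence $|B|\ge(t_0/2)^N$ in $W_{3t_0}$. By (4.3) and (4.4),
$$|F-\varphi|\le M\,(2/t_0)^N\,(C_1\eta^{0.02N})^{0.99}\quad\text{in }W_{3t_0}.$$
On $K$ itself, the error is at most $C_1\eta^{0.02N}$. Since $\eta\to0$ and $n\le N$, the theorem follows. $\square$

*Proof of Theorem 1.1.* The result is trivial for rational $f$. Otherwise let $E$ consist of $\infty$ and the poles of $f$. This is a countable compact set, so it suffices to verify (2.1).

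There are $\alpha\in(0,1/5)$ and arbitrarily large $r$ with $T:=T(6r,f)\le\exp(r^\alpha)$. Let $\zeta_1,\dots,\zeta_p$ be the poles of $f$ in $|x|<2r$, so that $p\le T$. Put
$$q(x)=\prod_{j=1}^p\frac{x-\zeta_j}{3r}.$$
The Poisson–Jensen formula gives $|fq|\le e^{3T}$ for $|x|\le r$.

Choose $r_1$ with $K\subset\{|x|\le r_1\}$. Choose $d\in(0,1]$ not exceeding the distance from $K$ to the poles of $f$. Let $n=\lceil(T+1)\log r\rceil$, and divide the $n$th Maclaurin section of $fq$ by $q$. This gives an element of $\mathcal R_n$, real in the real case, and shows that
$$e_n\le2e^{3T}(r_1/r)^n(3r/d)^p .$$
Since $p\le T\le n/\log r$, we get $e_n^{1/n}=O(1/r)$. Also $\log n=O(r^\alpha)$. As $5\alpha<1$, (2.1) follows. $\square$

*Proof of Corollary 2.2.* Use the notation of the proof of Theorem 2.1, with $A=1$. Choose $r<1$ with $\{r\le|z|<1\}\subset W_{2t_0}$, and put $G=F-\varphi_*$. By (4.5) and (4.6),
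$$\frac{s^2}{G}=\frac{s^2BB_*}{X\Delta}$$
is analytic in this annulus for large $n\in\mathcal S$, and has modulus at most $4s|B|$ there.

Since $\|F-\varphi\|<s_{n-1}$, the product $B$ has exactly $n$ zeros. They lie in $|z|<r$. So $|B|\le\varkappa^n$ on $|z|=r$, where $\varkappa=2r/(1+r^2)$. Cauchy's estimates for $s^2/G$, which equals $\overline G$ on $\mathbb T$, give $|\widehat G(j)|\le4s\varkappa^nr^j$ for $j\ge0$. Hence
$$\|G-P_-G\|=O(s\varkappa^n). \tag{4.9}$$
With (3.2), this gives both upper bounds. The lower bound in (a) is in Lemma 3.3.

For (b), let $\varphi_*$ have $l$ poles. Then $G$ has winding number $-(l+n)$ and satisfies $G(\bar z)=\overline{G(z)}$. So it takes the values $\pm s$ alternately at $l+n+1$ points of the closed upper semicircle.

The approximant used in (3.2) has degree $l$. By (4.9), its error at $x=\psi(z)$, $z\in\mathbb T$, is $2\operatorname{Re}G(z)+O(s\varkappa^n)$. A real element of $\mathcal R_{n-1}$ with smaller error at all these points would meet that approximant $l+n$ times without being equal to it. This is impossible, since their difference has degree at most $l+n-1$. $\square$

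## 5. Proof of Theorem 2.3

In the Padé counterexamples [11] and [4], the spurious poles come from the last partial quotients of a continued fraction with rotating or periodic coefficients. We use the same effect. We must also make the errors nearly circular, and make the poles survive perturbations as large as the error. There are three steps.

(I) We define a continued fraction with convergents $\Phi_k\in\mathcal M_{2k}$.

(II) We show that it defines a function $F$ analytic in $1/R<|z|<1$.

(III) We show that every approximant comparable to $\Phi_k$ has a pole in that annulus.

**(I) The continued fraction.** For nonreal $b\in\mathbb D$, let
$$\beta(z;b)=\frac{(z-b)(z-\bar b)}{(1-\bar bz)(1-bz)},\qquad\kappa(b)=\frac{\partial\beta}{\partial z}(b;b)=\frac{b-\bar b}{(1-|b|^2)(1-b^2)} .$$
Put $\omega=e^{i\pi/4}/R$ and $\kappa=\kappa(\omega)$. For small $\sigma,\varepsilon>0$, define a sequence of period three by
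$$a_k=(1/R-\varepsilon)\,e^{i(\pi/4+k\sigma)}\quad(k=0,1,2),\qquad a_{k+3}=a_k .$$
Let $\kappa_k=\kappa(a_k)$. Let $\varepsilon_1=0$, and let $\varepsilon_k=\pm\varepsilon$ for $k\ge2$. For $k\ge1$, set
$$c_k=\frac{\varepsilon_k}{\kappa_k\,\beta(a_k;a_{k-1})},\qquad d_k=\frac{\varepsilon_{k+1}}{\kappa_k\,\beta(a_k;a_{k+1})},\qquad b_k=a_k-c_k-d_k .$$

As $\sigma,\varepsilon\to0$,
$$\frac{d_k}{a_k}=\frac{\varepsilon_{k+1}(1+o(1))}{i\,m_k\,\sigma\,\kappa^2\omega^2},\qquad m_k\in\{-1,2\}.$$
The number $1/(\kappa\omega)^2$ is a nonzero real multiple of $(\omega^{-1}-\omega)^2$, whose imaginary part is $R^{-2}-R^2\ne0$. So we can choose the sign of $\varepsilon_{k+1}$ to ensure
$$|a_k-d_k|\ge|a_k|+\gamma\varepsilon/\sigma ,$$
where $\gamma>0$ depends only on $R$.

Put $A_1=500RLA/|\kappa|$. Fix $\sigma$ so small that, for all small $\varepsilon$,
$$|a_k-d_k|\ge1/R+(A_1+1)\varepsilon,\qquad|\kappa_k|\ge|\kappa|/2,\qquad\operatorname{Im}a_k\ge0.6/R. \tag{5.1}$$
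From now on, $\varepsilon$ is sufficiently small. Constants may depend on $R$ and $\sigma$, but not on $k$ or $\varepsilon$. In particular, $b_k=a_k+O(\varepsilon)$.

Starting from $Q_{-1}=0$ and $Q_0=1$, define
$$Q_k=\theta_kQ_{k-1}-\varepsilon_kQ_{k-2},\qquad\theta_k=\beta(\cdot\,;b_k)/\Omega_{k-1}. \tag{5.2}$$
Here $\Omega_{k-1}$ is the outer factor of $Q_{k-1}$, normalized by $\Omega_{k-1}(0)>0$. Thus $\theta_kQ_{k-1}$ is a finite Blaschke product.

Induction and Rouché's theorem show that $Q_k$ is a real rational function, analytic on $\overline{\mathbb D}$, with exactly $2k$ zeros in $\mathbb D$, and that
$$1-2\varepsilon\le|Q_k|\le1+2\varepsilon\quad\text{on }\mathbb T. \tag{5.3}$$
The same bounds hold for $|\Omega_k|$ in $\mathbb D$. By the Schwarz integral formula, $\Omega_k=1+O(\varepsilon)$ for $|z|\le(1+1/R)/2$.

Let $P_0=0$ and $P_1=1$, and let $P_k$ satisfy the recurrence in (5.2) for $k\ge2$. Put $\Phi_k=P_k/Q_k\in\mathcal M_{2k}$. Then
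$$\Phi_{k+1}-\Phi_k=\frac{\pi_k}{Q_kQ_{k+1}},\qquad\pi_k=\prod_{j=2}^{k+1}\varepsilon_j=\pm\varepsilon^k. \tag{5.4}$$

**(II) Analyticity of the limit.**

**Lemma 5.1.** *There are constants $r_0,c>0$ such that the following holds for small $\varepsilon$. If $k\ge1$ and $z=a_k+\zeta$ with $\varepsilon\le|\zeta|\le r_0$, then $Q_{k-1}(z)\neq0$ and*
$$\frac{Q_k(z)}{Q_{k-1}(z)}=\kappa_k(\zeta+d_k)+O(|\zeta|^2+\varepsilon^{3/2}), \tag{5.5}$$
$$|Q_{k+2}(z)|\ge c\,|\zeta|\,|Q_{k-1}(z)|. \tag{5.6}$$

*Proof.* Take $r_0$ small compared with the distances between the six points $a_j,\bar a_j$, and with their distance from $\mathbb T$. At $z$, every $\theta_j$ with $j\not\equiv k\pmod3$ is then bounded away from $0$. Since $\varepsilon\le|\zeta|$, Taylor's formula gives
$$\theta_k=\kappa_k(\zeta+c_k+d_k)+O(|\zeta|^2),$$
$$\frac{\varepsilon_k}{\theta_{k-1}}=\kappa_kc_k+O(|\zeta|^2),\qquad\frac{\varepsilon_{k+1}}{\theta_{k+1}}=\kappa_kd_k+O(|\zeta|^2).$$
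For $k=1$, we read $\varepsilon_1/\theta_0$ as $0$.

We prove by induction, in steps of three, that
$$Q_{k-1}\ne0\quad\text{and}\quad\Big|\varepsilon_k\frac{Q_{k-2}}{Q_{k-1}}-\frac{\varepsilon_k}{\theta_{k-1}}\Big|\le\varepsilon^{3/2}. \tag{5.7}$$
For $k=1,2$ the difference vanishes, and for $k=3$ it is $O(\varepsilon^2)$.

Assume (5.7) for $k$. Then (5.2) and the expansions above give (5.5). Next,
$$\frac{Q_{k+1}}{Q_{k-1}}=\theta_{k+1}\Big(\frac{Q_k}{Q_{k-1}}-\frac{\varepsilon_{k+1}}{\theta_{k+1}}\Big)=\theta_{k+1}\kappa_k\zeta\,\big(1+O(|\zeta|+\varepsilon^{1/2})\big).$$
For small $r_0$ and $\varepsilon$, the modulus of this is comparable to $|\zeta|$. By (5.5), $Q_k/Q_{k-1}=O(|\zeta|)$. Hence $Q_k/Q_{k+1}=O(1)$, and
$$Q_{k+2}/Q_{k+1}=\theta_{k+2}+O(\varepsilon).$$
This proves (5.6). It also shows that the difference in (5.7), with $k+3$ in place of $k$, is $O(\varepsilon^2)$. None of the constants depends on $k$, so the induction closes for small $\varepsilon$. $\square$

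Consider first the points of $\overline{\mathbb D}$ at distance at least $r_0/2$ from all six points $a_j,\bar a_j$. There, all $|\theta_k|$ exceed a constant $c'>0$, so $|Q_k/Q_{k-1}|\ge c'/2$ by induction. By (5.4), $\Phi_k$ converges uniformly on this set. Call the limit $F$.

Next, the recurrence gives
$$\Phi_{k+2}-\Phi_{k-1}=\frac{\pi_{k-1}(\theta_{k+1}\theta_{k+2}-\varepsilon_{k+2})}{Q_{k-1}Q_{k+2}} .$$
Let $k\equiv j\pmod3$ and $\varepsilon\le|z-a_j|\le r_0$. The numerator is $O(\varepsilon^{k-1})$. By (5.6), increasing $k$ by $3$ multiplies the modulus of the denominator by at least $(c\varepsilon)^2$. So if $\varepsilon<c^2$, these $\Phi_{k-1}$ converge uniformly on that annulus, and they continue $F$ analytically into it. By symmetry, the same holds around $\bar a_j$.

Since $|a_j|=1/R-\varepsilon$, it follows that $F$ is analytic in $1/R<|z|<1$. Also, by (5.3) and (5.4),
$$\|F-\Phi_k\|\le2\varepsilon^k. \tag{5.8}$$

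Define $f=\mathcal FP_-F$. It is analytic in $D_R$, and real if $K=[-1,1]$. The function $H=f\circ\psi-F$ is bounded and analytic in $\mathbb D$. So $f\circ\psi$ and $F$ have the same numbers $s_m$, and (5.8) gives $s_m\le2\varepsilon^{\lfloor m/2\rfloor}$. By Lemma 3.3,
$$e_n\le20L\,\varepsilon^{\lfloor n/2\rfloor}. \tag{5.9}$$

**(III) Every $A$-best approximant has a spurious pole.** Let $\rho$ be $A$-best of order $n\ge2$, and let $k=\lfloor n/2\rfloor$. Put $\varphi=\rho\circ\psi-H\in\mathcal M_{2k+1}$, with denominator $B$. The functions
$$U=\frac{BQ_k(\varphi-\Phi_k)}{\pi_{k-1}},\qquad V=\frac{BQ_{k-1}(\varphi-\Phi_{k-1})}{\pi_{k-1}}$$
are bounded and analytic in $\mathbb D$. By (5.4),
$$B=VQ_k-UQ_{k-1}. \tag{5.10}$$
By (5.8) and (5.9), $\|\varphi-\Phi_k\|\le22LA\varepsilon^k$. Hence $|U|\le30LA\varepsilon$ in $\mathbb D$.

By Rouché's theorem, $VQ_k=B+UQ_{k-1}$ has $\deg B\le2k+1$ zeros. Since $Q_k$ has $2k$ zeros, $V$ has at most one. Moreover, $|V|\ge1/2$ near $\mathbb T$. The minimum principle shows that either $|V|\ge1/2$ in $\mathbb D$, or
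$$|V(z)|\ge\frac12\Big|\frac{z-z_0}{1-\bar z_0z}\Big|\ge\frac{|z-z_0|}4$$
for some $z_0\in\mathbb D$. We may assume $\operatorname{Im}z_0\le0$. Otherwise we use the conjugate of the disc below, which is permissible because all $Q_j$ are real.

Consider the disc
$$\mathcal D=\{z:|z-(a_k-d_k)|\le A_1\varepsilon\}.$$
By (5.1), for small $\varepsilon$ its points satisfy
$$1/R+\varepsilon\le|z|\le(1+1/R)/2, \tag{5.11}$$
as well as $\operatorname{Im}z\ge1/(2R)$ and $\varepsilon\le|z-a_k|=O(\varepsilon)$. Therefore $|V|\ge1/(8R)$ and $|U/V|\le240RLA\varepsilon$ in $\mathcal D$. Also Lemma 5.1 applies in $\mathcal D$. By (5.10) and (5.5),
$$\frac{B}{VQ_{k-1}}=\frac{Q_k}{Q_{k-1}}-\frac UV=\kappa_k(z-a_k+d_k)-\frac UV+O(\varepsilon^{3/2}).$$
On $\partial\mathcal D$, the linear term has modulus $|\kappa_k|A_1\varepsilon\ge250RLA\varepsilon$. By Rouché's theorem, $B$ has a zero in $\mathcal D$.

So $\rho$ has a pole in the image $Z$ under $\psi$ of the closed annulus (5.11). This is a compact subset of $D_R$, independent of $n$ and $\rho$. Theorems 2.3 and 1.2 are proved. $\square$

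## 6. Conclusions

The Baker–Gammel–Wills statement for best approximation is false in a disc or an ellipse, and true in the plane for all meromorphic functions of finite order.

Beyond the automatic relation $e_n^{1/n}\to0$, condition (2.1) was used only once. Lemma 3.4 discards a small set at each of about $\log N$ scales, and the union of these sets must leave a contour free. We made no attempt to optimize the exponent $5$.

**Problem 6.1.** *Does Theorem 1.1 hold for every entire function?*

In Theorem 2.3, the spurious poles that we locate lie close to the boundary of $D_R$. This leaves a local question.

**Problem 6.2.** *If $f$ is analytic on $K$, must some subsequence of its best approximants converge uniformly in some neighbourhood of $K$?*
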